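\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in, bottom=0.8in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Cok}{Cok}

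\title{Multiple cover formulas for isolated elliptic curves in Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandharipande computed the contribution of a super-rigid elliptic curve to the Gromov-Witten invariants of a Calabi-Yau 3-fold. We treat elliptic curves which are not super-rigid. For any isolated curve of geometric genus one in a CY variety of any dimension, we prove a genus one multiple cover formula with non-negative integer coefficients and determine which coefficients are non-zero. The local Gopakumar-Vafa invariants are periodic in the degree if the normal sheaf is a semistable bundle, and grow exponentially otherwise. For smooth curves with semistable normal bundle in CY 3-folds, we obtain the formula in all genera and classify the local invariants which occur.
\end{abstract}

\maketitle
\tableofcontents

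\section{Introduction}

\subsection{Background}
A curve in a Calabi-Yau 3-fold contributes to infinitely many Gromov-Witten invariants through its multiple covers. These contributions have to be known before the invariants can be read as numbers of curves. For a rational curve with normal bundle $\oO(-1)^{\oplus 2}$, the genus zero contribution in degree $d$ is the Aspinwall-Morrison number $1/d^3$. A smooth elliptic curve $E$ is \emph{super-rigid} if its normal bundle is an extension
\begin{equation}\label{intro:ext}
0\to L\to N\to L^{-1}\to 0
\end{equation}
with $L\in\Pic^0(E)$ of infinite order. In this case Pandharipande \cite{Pan} showed that the contributions in genus $g$ and degree $d$ are
\begin{equation}\label{intro:superrigid}
\GW_{1,d}(E)=\frac{\sigma(d)}{d},\qquad \GW_{g,d}(E)=0\quad (g\neq1),
\end{equation}
where $\sigma(d)$ is the sum of the divisors of $d$. The first formula also enters the definition of genus one Gopakumar-Vafa type invariants of CY 4-folds \cite{KP}.

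The curves in a given algebraic variety cannot be assumed to be generic. Bryan-Katz-Leung \cite[Section 1]{BKL} raised the problem of finding the contributions of non-generic curves. They solved it for contractible smooth rational curves, where the answer is given by at most six Hilbert scheme multiplicities. For elliptic curves the problem arises even when $H^0(N)=0$, since (\ref{intro:superrigid}) does not apply to the dense set of torsion points $L\in\Pic^0(E)$. As far as we know, no general formula has been available beyond the super-rigid case. This paper provides one.

\subsection{Local invariants of elliptic curves}
Let $X$ be a smooth quasi-projective CY $n$-fold, and let $C\subset X$ be an integral projective curve of geometric genus one, with arbitrary singularities. We write $u\colon E\to X$ for the map from its normalization, and
\begin{align*}
N:=\Cok(du\colon T_E\to u^{\ast}T_X)
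\end{align*}
for the normal sheaf. The moduli stack $\Mb_g(X,d[C])$ has virtual dimension zero if $g=1$ or $n=3$. In these cases, if the stable maps with image $C$ form an open subset, we denote by $\GW_{g,d}(C)\in\mathbb{Q}$ the degree of the virtual class on the corresponding open substack, which is proper.

\begin{defi}
The curve $C$ is \emph{isolated} if, for all $d\geqslant1$, every genus one stable map of degree $d$ with image $C$ is an isolated point of $\Mb_1(X,d[C])$.
\end{defi}

This is exactly the condition under which all $\GW_{1,d}(C)$ are defined. It holds, for example, if no multiple of $C$ moves as a cycle. The points in question may be non-reduced. We define the local genus one GV invariants $n_{1,d}(C)$ by
\begin{align*}
\GW_{1,d}(C)=\sum_{k|d}\frac{1}{k}\cdot n_{1,d/k}(C).
\end{align*}

\subsection{Main results I: genus one in any dimension}
A finite subgroup $A\subset\Pic^0(E)$ determines an \'etale cover $E_A\to E$ of degree $|A|$. For isolated $C$, let $m_A$ be the length of the deformation space of the map $E_A\to X$. We define rational numbers $e_A$ recursively, and then $e_d$, by
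\begin{equation}\label{intro:eA}
m_A=\sum_{B\subseteq A}|B|\cdot e_B,\qquad e_d:=\sum_{|A|=d}e_A.
\end{equation}
We call $A$ \emph{resonant} if it is generated by its intersection with the set
\begin{align*}
\Sigma:=\{M\in\Pic^0(E)_{\rm tors} : H^0(E,N\otimes M)\neq0\}.
\end{align*}
The trivial group is resonant. Resonance depends only on $N$, while $m_A$ depends on higher order neighborhoods of $C$.

\begin{thm}\emph{(Theorem \ref{thm:genus one})}\label{intro:thm1}
If $C$ is isolated, then every $e_A$ is a non-negative integer, and $e_A>0$ if and only if $A$ is resonant. We have the multiple cover formula
\begin{align*}
\GW_{1,d}(C)=\sum_{k|d}\frac{\sigma(k)}{k}\cdot e_{d/k}.
\end{align*}
\end{thm}

This leads to a dichotomy.

\begin{thm}\emph{(Theorem \ref{thm:dichotomy})}\label{intro:thm2}
Suppose that $C$ is isolated.
\begin{enumerate}
\item If $N$ is a semistable vector bundle, then at most $2^{n-1}$ of the numbers $e_d$ are non-zero, and $n_{1,d}(C)$ is a periodic function of $d$.
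\item Otherwise $e_d>0$ and $n_{1,d}(C)\geqslant 2^d$ for all $d\geqslant 1$.
\end{enumerate}
\end{thm}

Both cases occur for smooth curves in CY 3-folds, and the base $2$ is optimal (Proposition \ref{prop:unstable example}).

\subsection{Main results II: all genera on CY 3-folds}
Let $n=3$, and let $C=E$ be smooth with semistable normal bundle. This includes every elliptic curve with $H^0(N)=0$. Then $N$ has the form (\ref{intro:ext}) for some $L\in\Pic^0(E)$. Let $r$ be the order of $L$. In view of (\ref{intro:superrigid}) we assume $r<\infty$.

The curve $E$ is isolated if and only if the single map $E_{\langle L\rangle}\to X$ is isolated (Corollary \ref{cor:criterion}). In that case we set
\begin{equation}\label{intro:w}
w:=\frac{m_{\langle L\rangle}-1}{r}.
\end{equation}

\begin{thm}\emph{(Theorem \ref{thm:all genera})}\label{intro:thm3}
If $E$ is isolated, then $w$ is a positive integer and $\GW_{g,d}(E)$ is defined for all $g$ and $d$. It vanishes for $g\neq1$, and
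\begin{align*}
\GW_{1,d}(E)=\frac{\sigma(d)}{d}+w\cdot\frac{\sigma(d/r)}{d/r},
\end{align*}
where the last term is omitted if $r\nmid d$. Equivalently, the local GV invariants vanish in genus $g\neq 1$, and $n_{1,d}(E)$ equals $1+w$ if $r|d$ and $1$ otherwise.
\end{thm}

For $r\geqslant 2$, the number $w$ counts the genus one curves of class $r[E]$ which split off from $E$ when a deformation of $X$ removes the resonance (Proposition \ref{prop:bifurcation}). Not every value of $w$ is possible.

\begin{thm}\emph{(Theorem \ref{thm:classification})}\label{intro:thm4}
A pair $(r,w)$ of positive integers arises from an isolated elliptic curve in a quasi-projective CY 3-fold if and only if one of the following holds:
\begin{align*}
r\leqslant2;\qquad r=3 \text{ and } w\neq2;\qquad r\geqslant4 \text{ and } w\geqslant2.
\end{align*}
\end{thm}

\subsection{Related work}
Integrality of the GV invariants of compact CY 3-folds is a theorem of Ionel-Parker \cite{IP}. Their method, like the universal methods of Pardon \cite{Par} and Karpov-Thimm \cite{KT}, reduces global statements to generic curves. Our results concern the contribution of a given curve. For multiple fibers of elliptic surfaces, local invariants were computed by Lee \cite{Lee}.

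Several ideas below come from dynamics, where \'etale covers are replaced by iterates of a map. Theorem \ref{intro:thm2} (1) is an analogue of the theorems of Shub-Sullivan \cite{SS} and Chow--Mallet-Paret--Yorke \cite{CMY} on fixed point indices of iterates. The positivity criterion in Theorem \ref{intro:thm1} is an analogue of Zhang's theorem on local Dold indices of holomorphic maps \cite{Zh1}. Further restrictions on those indices are studied in \cite{Zh2, QQ}, and the minimal values of $w$ for $r\geqslant 2$ agree with the numbers of orbits in generic bifurcations of area preserving maps \cite{Mey}. The bifurcation of covers of an elliptic curve at a resonance goes back to Arnold \cite{Arn}.

The vanishing in Theorem \ref{intro:thm3} uses a proposition of Pandharipande \cite{Pan}. The new step is a comparison of virtual classes over the non-reduced deformation space of an \'etale cover.

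\subsection{Remaining cases}
We do not compute contributions of genus $g\geqslant2$ when $C$ is singular or $N$ is unstable. The 3-folds constructed for Theorem \ref{intro:thm4} are not compact. The restrictions on $(r,w)$ apply to projective CY 3-folds as well, but we do not determine which of the allowed pairs occur there.

\subsection{Notation and convention}
We work over $\CC$. A CY $n$-fold is a smooth quasi-projective variety $X$ of dimension $n$ with $K_X\cong\oO_X$. Virtual classes are those of \cite{BF}. For a vector space $V$, we write $\CC[[V]]$ for the ring of formal functions on $V$ at the origin, and $\mm$ for its maximal ideal. For a formal map $\kappa\colon V\to V$ with $\kappa(0)=0$, we write $(\kappa)$ for the ideal generated by its components and put
\begin{align*}
\mu(\kappa):=\dim\CC[[V]]/(\kappa).
\end{align*}
This number is $1$ when $V=0$.

\section{Genus one contributions}
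In this section $X$ is a CY $n$-fold, and $C$, $u\colon E\to X$, $N$ and $\Sigma$ are as in the introduction. Since $N$ has degree zero, Riemann-Roch gives
\begin{equation}\label{eq:RR}
h^0(N\otimes M)=h^1(N\otimes M),\qquad M\in\Pic^0(E).
\end{equation}

\subsection{\'Etale covers}
Connected \'etale covers of $E$, up to isomorphism over $E$, correspond to finite subgroups $A\subset\Pic^0(E)$. The cover $f_A\colon E_A\to E$ is Galois with group $G_A=\Hom(A,\CC^{\ast})$, and
\begin{align*}
f_{A\ast}\oO_{E_A}=\bigoplus_{M\in A}M
\end{align*}
is the decomposition into characters. For a subgroup $B\subseteq A$ with annihilator $B^{\perp}\subseteq G_A$, we have $E_B=E_A/B^{\perp}$. There are $\sigma(d)$ subgroups of order $d$. We put $u_A:=u\circ f_A$.

\begin{lem}\label{lem:covers}
The genus one stable maps of degree $d$ with image $C$ are the maps $u_A$ with $|A|=d$. They are pairwise non-isomorphic, and $\mathrm{Aut}(u_A)=G_A$.
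\end{lem}
\begin{proof}
A component of the domain which dominates $C$ has positive geometric genus. So there is only one such component, and it is smooth of genus one. Any other components would form contracted trees of rational curves, which stability excludes. The map therefore lifts uniquely to $E$, and the lift is \'etale by Riemann-Hurwitz. The remaining claims follow from the uniqueness of the lift.
\end{proof}

\subsection{Equivariant Kuranishi maps}
We consider deformations of $u_A$ in which the domain may vary. There are no infinitesimal automorphisms, so this functor is pro-represented by a complete local ring $R_A$, on which $G_A$ acts. The normal sheaf of $u_A$ is $f_A^{\ast}N$. Hence the tangent and obstruction spaces are (see \cite[Section 3.4]{Ser})
\begin{equation}\label{eq:VA}
V_A=\bigoplus_{M\in A}H^0(N\otimes M),\qquad O_A=\bigoplus_{M\in A}H^1(N\otimes M).
\end{equation}
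By (\ref{eq:RR}), they are isomorphic as representations of $G_A$.

\begin{lem}\label{lem:kuranishi}
There is a $G_A$-equivariant formal map $\kappa\colon V_A\to V_A$, without constant or linear term, such that
\begin{equation}\label{eq:fixed ring}
R_B\cong\CC[[V_A^{H}]]/(\kappa|_{V_A^{H}}),\qquad H=B^{\perp},
\end{equation}
for every subgroup $B\subseteq A$. If $R_A$ is Artinian, then $\kappa$ can be taken to be polynomial.
\end{lem}
\begin{proof}
An equivariant splitting of the cotangent space gives an equivariant presentation $R_A=\CC[[V_A]]/I$ with $I\subseteq\mm^2$. The obstruction map is an equivariant surjection $O_A^{\vee}\to I/\mm I$. We lift it to an equivariant linear map $O_A^{\vee}\to I$, whose image generates $I$ by Nakayama's lemma. After choosing an equivariant isomorphism $O_A\cong V_A$, this is a map $\kappa$ with $I=(\kappa)$. If $\mm^k\subseteq I$, then dropping the terms of $\kappa$ of degree larger than $k$ changes the generators by elements of $\mm I$, so it does not change the ideal.

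By equivariance $\kappa$ maps $V_A^H$ to itself, and the RHS of (\ref{eq:fixed ring}) is the ring of the fixed locus $(\Spf R_A)^H$. It remains to identify this locus with $\Spf R_B$. \'Etale covers extend uniquely over nilpotent thickenings, so a deformation of $u_B$ induces an $H$-fixed deformation of $u_A$. Conversely, take an $H$-fixed deformation of $u_A$ over an Artin ring. Each element of $H$ extends to an automorphism of its domain commuting with the map to $X$, and the extension is unique. So the action of $H$ extends. It is free, and the quotient is a deformation of $u_B$. The two constructions are mutually inverse.
\end{proof}

Suppose that $C$ is isolated, so that $m_A=\dim R_A$ is finite for all $A$. Near $u_A$, the stack $\Mb_1(X,d[C])$ is $[\Spec R_A/G_A]$. It has the expected dimension, so its virtual class is its fundamental class. By Lemma \ref{lem:covers},
\begin{equation}\label{eq:GW sum}
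\GW_{1,d}(C)=\frac1d\sum_{|A|=d}m_A.
\end{equation}

\subsection{Zeros of equivariant maps}
An isolated zero of an equivariant vector field has an index in the Burnside ring (see e.g. \cite{EG}). We need to know that in our situation the index is an actual $G$-set, and which orbits it contains.

\begin{prop}\label{prop:Gset}
Let $G$ be a finite abelian group and $V$ a finite dimensional representation. Let $\kappa\colon V\to V$ be an equivariant polynomial map without constant or linear term, having an isolated zero at the origin. Then there is a finite $G$-set $Z$ such that:
\begin{enumerate}
\item $|Z^H|=\mu(\kappa|_{V^H})$ for every subgroup $H\subseteq G$;
\item a subgroup is the stabilizer of a point of $Z$ if and only if it is the stabilizer of a vector in $V$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $V\neq0$. Let $\pP$ be the vector space of equivariant polynomial maps $V\to V$ of degree less than $2|G|$. If $x\in V$ has stabilizer $H$, then the map
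\begin{equation}\label{eq:jets}
\pP\to V^H\oplus\End_H(V),\qquad p\mapsto(p(x),dp_x)
\end{equation}
is surjective. Indeed, by interpolation there is a polynomial map $q$ of degree less than $2|G|$ with the desired $1$-jet at $x$ and with zero $1$-jet at the other points of the orbit. Then $|H|^{-1}\sum_{g\in G}gqg^{-1}$ lies in $\pP$ and has the same $1$-jet at $x$.

Call $p\in\pP$ \emph{regular} if $\kappa+p$ has invertible derivative at each of its zeros. Fix $H$. By (\ref{eq:jets}), the pairs $(x,p)$ such that $x$ has stabilizer $H$ and $(\kappa+p)(x)=0$ form a variety which is empty or of dimension $\dim\pP$. Again by (\ref{eq:jets}), the equation $\det d(\kappa+p)_x=0$ is non-trivial on its fiber over each $x$. So the non-regular $p$ lie in a proper subvariety of $\pP$.

Choose a closed $G$-invariant ball $\mathbb{B}$ around the origin containing no other zero of $\kappa$. Let $U\subset\pP$ be the open set of those $p$ with $|p|<|\kappa|$ on $\partial\mathbb{B}$. For $p\in U$, Rouch\'e's theorem shows that $(\kappa+p)|_{V^H}$ has finitely many zeros in $\mathbb{B}\cap V^H$, of total multiplicity $\mu(\kappa|_{V^H})$. If $p$ is regular, these zeros are simple, since an invertible $H$-equivariant linear map is invertible on $V^H$. Thus for regular $p\in U$, the set
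\begin{align*}
Z_p:=\{x\in\mathbb{B} : (\kappa+p)(x)=0\}
\end{align*}
satisfies (1). A finite $G$-set is determined by the cardinalities of its fixed sets, so all these $Z_p$ are isomorphic to one $G$-set $Z$.

The `only if' part of (2) is clear. Conversely, let $H$ be the stabilizer of some vector. Choose coordinates $x_i$ on $V$ which diagonalize the action, such that $V^H=\{x_i=0 \text{ for } i>s\}$. Let $a$ be the vector whose first $s$ coordinates are $1$ and whose other coordinates are $0$. Let $p_t\in\pP$ be the diagonal linear map with entries
\begin{align*}
-\kappa_1(ta)/t,\ \ldots,\ -\kappa_s(ta)/t,\ 0,\ \ldots,\ 0.
\end{align*}
Then $(\kappa+p_t)(ta)=0$. Since $\kappa$ vanishes to second order, $p_t\to0$ as $t\to0$. Fix a small $t\neq0$ such that $p_t\in U$ and $ta$ lies in the interior of $\mathbb{B}$.

An isolated zero of a holomorphic map $V^H\to V^H$ persists under small perturbations. So for a regular $p$ close to $p_t$, the set $Z_p$ contains a point $x\in V^H$ whose first $s$ coordinates are non-zero. An element of $G$ fixing $x$ acts trivially on $V^H$. In particular it fixes a vector with stabilizer $H$, so it lies in $H$. Hence $x$ has stabilizer $H$.
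\end{proof}

\subsection{The multiple cover formula}
We can now prove the first main result.

\begin{thm}\label{thm:genus one}
Suppose that $C$ is isolated. Then the numbers $e_A$ in (\ref{intro:eA}) are non-negative integers, and $e_A>0$ if and only if $A$ is resonant. Moreover
\begin{equation}\label{eq:mcf}
\GW_{1,d}(C)=\sum_{k|d}\frac{\sigma(k)}{k}\cdot e_{d/k},\qquad n_{1,d}(C)=\sum_{k|d}e_k.
\end{equation}
\end{thm}
\begin{proof}
Fix $A$, and apply Proposition \ref{prop:Gset} to the map $\kappa$ of Lemma \ref{lem:kuranishi}. For $B\subseteq A$, let $z_B$ be the number of orbits in $Z$ with stabilizer $B^{\perp}$. Each of them has $|B|$ elements. By (\ref{eq:fixed ring}),
\begin{align*}
m_B=|Z^{B^{\perp}}|=\sum_{B'\subseteq B}|B'|\cdot z_{B'}.
\end{align*}
Hence $e_B=z_B\in\mathbb{Z}_{\geqslant0}$. Furthermore $e_A>0$ if and only if some vector in $V_A$ has trivial stabilizer. By (\ref{eq:VA}), the stabilizer of a vector $(v_M)_{M\in A}$ is the annihilator of the subgroup generated by those $M$ with $v_M\neq0$. So such a vector exists if and only if $A\cap\Sigma$ generates $A$.

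A finite subgroup $B$ is contained with index $k$ in exactly $\sigma(k)$ subgroups of $\Pic^0(E)$. Substituting (\ref{intro:eA}) into (\ref{eq:GW sum}) therefore gives the first identity in (\ref{eq:mcf}). The second follows from $\sigma(k)/k=\sum_{j|k}1/j$.
\end{proof}

\subsection{Periodicity and exponential growth}
Let
\begin{align*}
\delta:=\max\{\chi(F) : F\subseteq N\}\geqslant0.
\end{align*}
Then $\delta=0$ if and only if $N$ is a semistable vector bundle. In that case, by Atiyah \cite{Ati}, $N$ is a direct sum of bundles $L_i\otimes U_i$, where $L_i\in\Pic^0(E)$ and $U_i$ is an iterated extension of copies of $\oO_E$. So $\Sigma$ consists of those $L_i^{-1}$ which are torsion. It has at most $n-1$ elements and generates a finite group $\langle\Sigma\rangle$.

\begin{cor}\label{cor:criterion}
If $N$ is a semistable vector bundle, then $C$ is isolated if and only if $R_{\langle\Sigma\rangle}$ is Artinian.
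\end{cor}
\begin{proof}
Given $A$, put $B=\langle A\cap\Sigma\rangle$. Then $B^{\perp}$ acts trivially on $V_A$, so $R_A\cong R_B$ by Lemma \ref{lem:kuranishi}. By the same lemma, $R_B$ is a quotient of $R_{\langle\Sigma\rangle}$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Suppose that $C$ is isolated.
\begin{enumerate}
\item If $\delta=0$, then at most $2^{n-1}$ of the $e_d$ are non-zero, and $n_{1,d}(C)$ depends only on $\gcd(d,|\langle\Sigma\rangle|)$.
\item If $\delta>0$, then for all $d\geqslant1$ we have
\begin{align*}
e_d>0,\qquad \GW_{1,d}(C)\geqslant\frac{\sigma(d)}{d}\cdot2^{\delta d},\qquad n_{1,d}(C)\geqslant2^{\delta d}.
\end{align*}
\end{enumerate}
\end{thm}
\begin{proof}
(1) There are at most $2^{n-1}$ resonant subgroups, and all of them lie in $\langle\Sigma\rangle$. The claim follows from Theorem \ref{thm:genus one}.

(2) Take $F\subseteq N$ with $\chi(F)=\delta$. Then $h^0(N\otimes M)\geqslant\chi(F\otimes M)=\delta$ for all $M\in\Pic^0(E)$. So every $A$ is resonant, which gives $e_d>0$, and $\dim V_A\geqslant\delta|A|$. The components of $\kappa$ form a system of parameters contained in $\mm^2$. Hence $m_A\geqslant2^{\dim V_A}\geqslant2^{\delta|A|}$, and (\ref{eq:GW sum}) gives the bound on $\GW_{1,d}(C)$. Finally $\sigma(k)/k\leqslant\sigma(d)/d$ for $k|d$. Since the $e_k$ are non-negative, (\ref{eq:mcf}) gives
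\begin{align*}
\GW_{1,d}(C)\leqslant\frac{\sigma(d)}{d}\cdot n_{1,d}(C),
\end{align*}
and the last inequality follows.
\end{proof}

\section{Calabi-Yau 3-folds}\label{sec:CY3}
In this section $X$ is a CY 3-fold, and $E\subset X$ is an isolated smooth elliptic curve with semistable normal bundle $N$. Since $\det N\cong\oO_E$, we have an extension (\ref{intro:ext}) with $L\in\Pic^0(E)$.

\subsection{Primitive stable maps}
We call a stable map $\phi\colon D\to E'$ to an elliptic curve \emph{primitive} if $H_1(D,\mathbb{Z})\to H_1(E',\mathbb{Z})$ is surjective. The image of this homomorphism is locally constant in families, because in a family of nodal curves the first homology of a nearby fiber surjects onto that of the special fiber. So primitive maps form an open and closed substack
\begin{align*}
\Mb^{\circ}_g(E',d)\subseteq\Mb_g(E',d).
\end{align*}
A non-constant stable map to $E$ lifts to a primitive map to $E_A$ for a unique $A$, and it has exactly $|A|$ such lifts. We then say that it has \emph{type $A$}. This gives a decomposition
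\begin{equation}\label{eq:types}
\Mb_g(E,d)=\coprod_{|A|\,\mid\, d}\big[\Mb^{\circ}_g(E_A,d/|A|)/G_A\big].
\end{equation}
It respects virtual classes, since the $f_A$ are \'etale. Let $\mathbb{E}$ denote the Hodge bundle.

\begin{lem}\label{lem:vanishing}
For every elliptic curve $E'$ and all $g\geqslant2$, $d\geqslant1$, we have
\begin{align*}
I_g(E',d):=\int_{[\Mb^{\circ}_g(E',d)]^{\vir}}c_{2g-2}(\mathbb{E}^{\vee}\oplus\mathbb{E}^{\vee})=0.
\end{align*}
\end{lem}
\begin{proof}
By \cite[Proposition 2]{Pan}, the push-forward of $[\Mb_g(E',d)]^{\vir}$ to $\Mb_g$ is zero for $g\geqslant2$ and $d\geqslant 1$. The Hodge bundle is pulled back from $\Mb_g$, so (\ref{eq:types}) for $E'$ gives
\begin{align*}
\sum_{|A|\,\mid\, d}\frac{1}{|A|}\cdot I_g(E'_A,d/|A|)=0.
\end{align*}
The lemma follows by induction on $d$, for all $E'$ simultaneously.
\end{proof}

The next lemma shows that passing to a primitive cover creates no new sections of the normal bundle.

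\begin{lem}\label{lem:cone}
Let $\phi\colon D\to E'$ be a primitive stable map of genus $g$, and let $F$ be an iterated extension of degree zero line bundles on $E'$. Then the cone of
\begin{align*}
\phi^{\ast}\colon\dR\Gamma(E',F)\to\dR\Gamma(D,\phi^{\ast}F)
\end{align*}
has cohomology only in degree one, of dimension $(g-1)\cdot\mathrm{rk}(F)$.
\end{lem}
\begin{proof}
The statement is preserved by extensions, so we may assume that $F$ is a line bundle. By Riemann-Roch, it is enough to show that $\phi^{\ast}$ is bijective on $H^0$ and injective on $H^1$.

If $F\cong\oO_{E'}$, the first claim is clear. The second follows from the trace map for the normalization of a non-contracted component of $D$.

If $F\not\cong\oO_{E'}$, then $\dR\Gamma(E',F)=0$, and $F$ comes from a unitary local system with non-trivial monodromy. By primitivity, the pull-back of this local system to $D$ also has non-trivial monodromy. A holomorphic section of $\phi^{\ast}F$ is parallel on each component of the normalization of $D$. Thus it is a global section of the local system, and it vanishes.
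\end{proof}

\subsection{Comparison of virtual classes}
Fix $g\geqslant2$, $d\geqslant1$, and a subgroup $A$ of order dividing $d$. Let $T=\Spec R_A$, with universal family and universal map
\begin{align*}
\rho\colon\eE\to T,\qquad v\colon\eE\to X.
\end{align*}
Since $u_A$ is unramified, $\nN:=v^{\ast}T_X/T_{\eE/T}$ is a vector bundle on $\eE$. Let $q\colon P\to T$ be the stack of primitive genus $g$ stable maps of degree $d/|A|$ to the fibers of $\rho$. Its closed fiber is
\begin{align*}
i\colon P_0=\Mb^{\circ}_g(E_A,d/|A|)\hookrightarrow P.
\end{align*}
We write $\pi$ for the universal curve over $P$ and $\phi$ for the universal map to $\eE$. Composition with $v$ defines a morphism
\begin{align*}
c\colon P\to\Mb:=\Mb_g(X,d[E]).
\end{align*}

\begin{prop}\label{prop:comparison}
The morphism $c$ is \'etale, and
\begin{align*}
c^{\ast}[\Mb]^{\vir}=m_A\cdot i_{\ast}\Big(c_{2g-2}(-\dR\pi_{\ast}\phi^{\ast}f_A^{\ast}N)\cap[P_0]^{\vir}\Big).
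\end{align*}
\end{prop}
\begin{proof}
We use the derived enhancements of stacks of stable maps. Their cotangent complexes induce the usual perfect obstruction theories, functorially for morphisms of derived stacks \cite{STV}.

The derived enhancement of $\Mb_1(X,|A|[E])$ is quasi-smooth, and its truncation has the expected dimension at $u_A$. So it is classical there. Hence $T$ is a local complete intersection, and the Kodaira-Spencer map is an isomorphism
\begin{equation}\label{eq:KS}
\mathbb{T}_T\stackrel{\cong}{\to}\dR\rho_{\ast}\nN,
\end{equation}
where $\mathbb{T}$ denotes the tangent complex.

Let $\mathfrak{M}$ be the stack of prestable curves of genus $g$. Let $\mathbf{P}\to T\times\mathfrak{M}$ and $\mathbf{M}\to\mathfrak{M}$ be the derived enhancements of $P$ and $\Mb$. Composition with $v$ gives a morphism $\mathbf{c}\colon\mathbf{P}\to\mathbf{M}$ over $\mathfrak{M}$. Its derivative is the middle vertical arrow in a morphism of distinguished triangles
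\begin{align*}
\xymatrix{
\dR\pi_{\ast}\phi^{\ast}T_{\eE/T}\ar[r]\ar@{=}[d]&\mathbb{T}_{\mathbf{P}/\mathfrak{M}}\ar[r]\ar[d]&q^{\ast}\mathbb{T}_T\ar[d]\\
\dR\pi_{\ast}\phi^{\ast}T_{\eE/T}\ar[r]&\dR\pi_{\ast}\phi^{\ast}v^{\ast}T_X\ar[r]&\dR\pi_{\ast}\phi^{\ast}\nN.
}
\end{align*}
To obtain this diagram, we first map the top row by $d\phi$ to the image of the triangle $T_{\eE/T}\to\mathbb{T}_{\eE}\to\rho^{\ast}\mathbb{T}_T$ under $\dR\pi_{\ast}\phi^{\ast}$, and then apply $dv$. The map $\rho^{\ast}\mathbb{T}_T\to\nN$ induced by $dv$ is adjoint to (\ref{eq:KS}). So the right vertical arrow is identified with the pull-back map
\begin{align*}
\phi^{\ast}\colon q^{\ast}\dR\rho_{\ast}\nN\to\dR\pi_{\ast}\phi^{\ast}\nN.
\end{align*}
We apply Lemma \ref{lem:cone} with $F=f_A^{\ast}N$ at every closed point. It shows that the cone of this map is $\vV[-1]$, for a vector bundle $\vV$ of rank $2g-2$. Therefore $\mathbb{L}_{\mathbf{P}/\mathbf{M}}\cong\vV^{\vee}[2]$.

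The complexes $\mathbb{L}_{P/\mathbf{P}}$ and $\mathbb{L}_{\Mb/\mathbf{M}}$ have no cohomology in degrees $\geqslant-1$, as is the case for any truncation. By the transitivity triangles, the same is then true of $\mathbb{L}_{P/\mathbf{M}}$ and of $\mathbb{L}_{P/\Mb}$. Hence $c$ is \'etale.

In particular, the intrinsic normal cone of $P$ is the pull-back of that of $\Mb$. It lies in the vector bundle stack $h^1/h^0(\mathbb{T}_{\mathbf{P}}|_P)$, which is a sub-bundle stack of $h^1/h^0(c^{\ast}\mathbb{T}_{\mathbf{M}})$ with quotient $\vV$. The excess intersection formula gives
\begin{align*}
c^{\ast}[\Mb]^{\vir}=c_{2g-2}(\vV)\cap[P]^{\vir}.
\end{align*}
Let $q^{!}$ be the virtual pull-back for the relative obstruction theory of $q$. Virtual pull-backs are functorial and commute with proper push-forwards \cite[Section 4]{Man}. Since $[T]$ is $m_A$ times the class of the closed point,
\begin{align*}
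[P]^{\vir}=q^{!}[T]=m_A\cdot i_{\ast}[P_0]^{\vir}.
\end{align*}
Finally, $i^{\ast}\vV$ and $-\dR\pi_{\ast}\phi^{\ast}f_A^{\ast}N$ differ in $K$-theory by the constant complex $\dR\Gamma(f_A^{\ast}N)$. So they have the same Chern classes.
\end{proof}

\subsection{The formula in all genera}
From now on $L$ has finite order $r$, and $w$ is given by (\ref{intro:w}).

\begin{thm}\label{thm:all genera}
For all $g\geqslant 0$ and $d\geqslant 1$, the stable maps with image $E$ form an open subset of $\Mb_g(X,d[E])$. We have $\GW_{g,d}(E)=0$ for $g\neq1$. The number $w$ is a positive integer, and
\begin{align*}
\GW_{1,d}(E)=\frac{\sigma(d)}{d}+w\cdot\frac{\sigma(d/r)}{d/r},
\end{align*}
where the last term is omitted if $r\nmid d$.
\end{thm}
\begin{proof}
For $g=0$ there are no such maps. For $g=1$, we have $\Sigma=\{L,L^{-1}\}$, so the resonant subgroups are the trivial group and $\langle L\rangle$. If $r\geqslant2$, then $H^0(N)=0$. So $e_1=1$ and $e_r=w$, and $w$ is a positive integer by Theorem \ref{thm:genus one}. If $r=1$, then $e_1=1+w$, and $w\geqslant1$ because the tangent space $H^0(N)$ is non-zero. In both cases the formula is (\ref{eq:mcf}).

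Let $g\geqslant2$. The image of $c$ is the set of maps to $E$ of type $A$, and it is open by Proposition \ref{prop:comparison}. Taking the union over $A$ proves the first claim. The morphism $c$ is proper and representable, and its fiber over a map of type $A$ is the set of lifts to $E_A$. So $c$ is finite \'etale of degree $|A|$ onto its image, and
\begin{align*}
\GW_{g,d}(E)=\sum_{|A|\,\mid\, d}\frac{m_A}{|A|}\int_{[\Mb^{\circ}_g(E_A,d/|A|)]^{\vir}}c_{2g-2}(-\dR\pi_{\ast}\phi^{\ast}f_A^{\ast}N).
\end{align*}
In $K$-theory, $f_A^{\ast}N=M+M^{-1}$ with $M\in\Pic^0(E_A)$. The integral is constant as $M$ varies in this connected variety, so we may take $M$ to be trivial. Since $-\dR\pi_{\ast}\oO=\mathbb{E}^{\vee}-\oO$, the integral equals $I_g(E_A,d/|A|)$. It vanishes by Lemma \ref{lem:vanishing}.
\end{proof}

\subsection{Enumerative meaning of $w$}
Assume $r\geqslant2$, and put $A=\langle L\rangle$. Let $\{X_t\}$ be a smooth quasi-projective family of CY 3-folds over a smooth curve, with $X_0=X$. We restrict it to a small disc $\Delta$ around $0$. Since $H^0(N)=H^1(N)=0$, the curve $E$ extends uniquely to a family $E_t\subset X_t$. The cover $u_A$ extends to a family of \'etale covers $u_{A,t}$ of the curves $E_t$.

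\begin{prop}\label{prop:bifurcation}
Suppose that $u_{A,t}$ has no first order deformations in $X_t$ for $t\neq0$. Then for small $t\neq0$ there are exactly $w$ other stable maps to $X_t$ near $u_A$, counted with multiplicity. Each of them is birational onto a curve of geometric genus one and class $r[E_t]$.
\end{prop}
\begin{proof}
Near $u_A$, the relative stack of stable maps is a quotient $[Y/G_A]$, where $Y\subset V_A\times\Delta$ is an invariant germ defined by $\dim V_A$ equations. Its central fiber is $\Spec R_A$. So $Y$ is finite and flat over $\Delta$ of degree $1+rw$.

The characters $L^{\pm1}$ of $G_A$ are faithful, so $G_A$ acts freely on $V_A\setminus\{0\}$. Hence the $G_A$-fixed family $u_{A,t}$ is $\{0\}\times\Delta$, and the action on the rest of $Y$ is free. For $t\neq0$ the point $u_{A,t}$ is reduced. This leaves $w$ maps, counted with multiplicity, and they have no non-trivial automorphisms.

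Their domains are smooth. Their images are not rational for small $t$, since a limit of rational curves cannot contain $E$. So each map is an \'etale cover of the normalization of its image. Such a cover is Galois, so it has degree one.
\end{proof}

\section{Classification and examples}
In this section we determine the possible pairs $(r,w)$. We also show that the lower bound for $\GW_{1,d}(C)$ in Theorem \ref{thm:dichotomy} is sharp.

\subsection{Restrictions on $w$}
We keep the notation of Section \ref{sec:CY3}.

\begin{prop}\label{prop:gaps}
If $r=3$, then $w\neq2$. If $r\geqslant4$, then $w\geqslant2$.
\end{prop}
\begin{proof}
Put $A=\langle L\rangle$. Since $L\not\cong L^{-1}$, we have $N\cong L\oplus L^{-1}$. So $V_A$ has coordinates $x,y$ on which $G_A\cong\mu_r$ acts with weights $1$ and $-1$. Write $\kappa=(\kappa_1,\kappa_2)$ for the map in Lemma \ref{lem:kuranishi}, so that $\mu(\kappa)=1+rw$. The monomials $x^ay^b$ in $\kappa_1$ satisfy $a-b\equiv1 \pmod r$, and those in $\kappa_2$ satisfy $a-b\equiv-1\pmod r$. All of them have degree at least two.

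If $r\geqslant4$, these monomials lie in the ideal $(x^2y,xy^2,x^{r-1},y^{r-1})$, which has colength $2r-2$. Hence $1+rw\geqslant2r-2>1+r$.

If $r=3$, the quadratic part of $\kappa$ is $(\alpha y^2,\beta x^2)$ for some $\alpha,\beta\in\CC$. If $\alpha\beta\neq0$, then $\mu(\kappa)=4$ and $w=1$. Otherwise we may assume $\alpha=0$ by symmetry. We substitute $x=\xi^2$, which doubles the colength. The monomial $x^ay^b$ now has degree $2a+b\equiv b-a\pmod3$. The degrees in $\kappa_1$ are congruent to $2$, and $x$ and $y^2$ are absent. So $\kappa_1(\xi^2,y)$ has order at least $5$. The degrees in $\kappa_2$ are congruent to $1$, and $y$ is absent. So $\kappa_2(\xi^2,y)$ has order at least $4$. Therefore $2\mu(\kappa)\geqslant20$ and $w\geqslant3$.
\end{proof}

\subsection{Local curves glued by shears}\label{subsec:shears}
We construct examples by modifying the transition functions of a rank two bundle. Constructions of this kind are used for rational curves in \cite{Fer, AK}, and for analytic neighborhoods of general curves in \cite{Par}.

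Fix $r\geqslant1$, an elliptic curve $E'=\CC/\Lambda$ with coordinate $z$, and a point $\tau\in E'$ of order $r$. Let $\omega=dx\wedge dy$ be the standard symplectic form on $\CC^2$, and put $\gamma=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta=e^{2\pi\sqrt{-1}/r}$. Choose a finite set $S\subset E'$ invariant under translation by $\tau$. For each $p\in S$, choose a non-zero vector $v_p\in\CC^2$ and a polynomial $g_p\in t\,\CC[t]$, such that
\begin{align*}
v_{p+\tau}=\gamma v_p,\qquad g_{p+\tau}=g_p.
\end{align*}
We put $\ell_p:=\omega(v_p,-)$. We also choose, compatibly with translation by $\tau$, a rational function $z_p=(z-p)+O((z-p)^2)$ on $E'$ and a Zariski open neighborhood $U_p$ of $p$. We require that $U_p\cap S=\{p\}$ and that $z_p$ is a unit on $U_p\setminus\{p\}$.

Let $X'\to E'$ be obtained by gluing $(E'\setminus S)\times\CC^2$, with fiber coordinate $s$, to the charts $U_p\times\CC^2$, with fiber coordinate $s_p$, by
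\begin{equation}\label{eq:shear}
s=s_p+z_p^{-1}g_p(\ell_p(s_p))\,v_p.
\end{equation}
Since $\ell_p(v_p)=0$, we have $\ell_p(s)=\ell_p(s_p)$. So (\ref{eq:shear}) is invertible, with Jacobian one along the fibers. The variety $X'$ is smooth and affine over $E'$, hence quasi-projective, and $dz\wedge dx\wedge dy$ trivializes $K_{X'}$.

The map $(z,s)\mapsto(z+\tau,\gamma s)$ extends to $X'$. It generates a free action of $\mathbb{Z}/r$ which preserves the volume form and the zero section. The quotient is a CY 3-fold $X$ containing the elliptic curve $E=E'/\langle\tau\rangle$.

To describe the deformations of the map $E'\to X$, we use the function
\begin{align*}
\Theta(z)=\zeta_{\Lambda}(z)-\alpha z-\beta\bar z.
\end{align*}
Here $\zeta_{\Lambda}$ is the Weierstrass zeta function, and $\alpha,\beta$ are the constants which make $\Theta$ periodic. The function $\Theta$ is odd. We put
\begin{align*}
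b_{pp'}:=\Theta(p-p')\cdot\omega(v_p,v_{p'})\quad(p\neq p'),\qquad b_{pp}:=0.
\end{align*}
Then $b_{pp'}=b_{p'p}=b_{p+\tau,p'+\tau}$.

\begin{lem}\label{lem:equations}
The deformation space of $E'\to X$ is the formal germ at the origin of the scheme defined by
\begin{equation}\label{eq:system}
\lambda_p=g_p(t_p),\qquad t_p=\ell_p(a)+\sum_{p'\in S}b_{pp'}\lambda_{p'},\qquad\sum_{p\in S}\lambda_pv_p=0,
\end{equation}
in the variables $a\in\CC^2$ and $t_p,\lambda_p\in\CC$ for $p\in S$.
\end{lem}
\begin{proof}
A deformation over an Artin local ring lifts uniquely to $X'$, and the projection to $E'$ trivializes its domain. So it is a deformation of the zero section of $X'\to E'$. This is a regular $\CC^2$-valued function $s$ on $E'\setminus S$, with coefficients in the maximal ideal, such that $s-z_p^{-1}g_p(\ell_p(s))v_p$ is regular at each $p\in S$. Equivalently, $s$ has polar part $\lambda_pv_p/(z-p)$ at $p$, where $\lambda_p=g_p(t_p)$ and $t_p$ is the value of $\ell_p(s)$ at $p$.

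A function with these polar parts exists if and only if $\sum\lambda_pv_p=0$. In that case $\sum\Theta(z-p)\lambda_pv_p$ is meromorphic, because the terms in $\bar z$ cancel. Hence
\begin{align*}
s(z)=a+\sum_{p'\in S}\Theta(z-p')\lambda_{p'}v_{p'}
\end{align*}
for a unique constant $a$. Applying $\ell_p$ and evaluating at $p$ gives the formula for $t_p$.
\end{proof}

\subsection{Realization of the invariants}
We first show that any invariant singularity of multiplicity at least three can be obtained in this way.

\begin{prop}\label{prop:potential}
Let $W_0\in\mm^3\subset\CC[[x,y]]$ be a $\gamma$-invariant polynomial with an isolated critical point at the origin. Then the data in Subsection \ref{subsec:shears} can be chosen so that $N\cong L\oplus L^{-1}$ with $L$ of order $r$, and
\begin{align*}
R_{\langle L\rangle}\cong\CC[[x,y]]/(\partial_xW_0,\partial_yW_0).
\end{align*}
\end{prop}
\begin{proof}
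Choose $K\geqslant3$ such that the Jacobian ideal of $W_0$ contains $\mm^{K-1}$. Let $S$ consist of $K+1$ orbits, having representatives $p$ for which the forms $\ell_p$ are pairwise non-proportional. We take
\begin{align*}
g_p=G_p',\qquad G_p(t)=\sum_{k=3}^{K}G_{p,k}t^k,
\end{align*}
with coefficients constant on orbits. The maps (\ref{eq:shear}) are then the identity to first order along the zero section. So $N\cong L\oplus L^{-1}$, where $L$ is given by the character $\tau\mapsto\zeta$, and $E'=E_{\langle L\rangle}$.

As $(b_{pp'})$ is symmetric, (\ref{eq:system}) is the system of critical point equations of
\begin{align*}
\Phi(a,t,\lambda)=\sum_p\Big(G_p(t_p)+\lambda_p\big(\ell_p(a)-t_p\big)\Big)+\frac12\sum_{p,p'}b_{pp'}\lambda_p\lambda_{p'}.
\end{align*}
Since $g_p\in t^2\CC[t]$, the first two equations in (\ref{eq:system}) have a unique formal solution $t(a),\lambda(a)$, and $t_p(a)\equiv\ell_p(a)$ modulo $\mm^2$. Put $W(a)=\Phi(a,t(a),\lambda(a))$. Then $W\in\mm^3$ and
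\begin{equation}\label{eq:dW}
dW=\sum_pg_p(t_p(a))\,\ell_p.
\end{equation}
By Lemma \ref{lem:equations}, $R_{\langle L\rangle}$ is the Jacobian ring of $W$. The function $\Phi$ is unchanged when $a$ is replaced by $\gamma a$ and the indices are shifted by $\tau$. So $W$ is $\gamma$-invariant.

By induction on $j$, the degree $j$ part of $t_p(a)$ involves only coefficients $G_{p',k}$ with $k\leqslant j+1$. It follows from (\ref{eq:dW}) that the degree $k$ part of $W$ is
\begin{align*}
\sum_pG_{p,k}\,\ell_p^k+Q_k,
\end{align*}
where $Q_k$ is an invariant form depending only on the $G_{p,j}$ with $j<k$. For $k\leqslant K$, the $k$-th powers of $K+1$ pairwise non-proportional linear forms span the binary forms of degree $k$. Hence their orbit sums span the invariant forms. We can therefore choose the $G_{p,k}$ successively for $k=3,\ldots,K$ so that $W\equiv W_0$ modulo $\mm^{K+1}$. By Nakayama's lemma, $W$ and $W_0$ then have the same Jacobian ideal.
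\end{proof}

\begin{thm}\label{thm:classification}
The pairs $(r,w)$ which arise from isolated smooth elliptic curves with semistable normal bundle in quasi-projective CY 3-folds are exactly the following:
\begin{enumerate}
\item $r\in\{1,2\}$ and $w\geqslant1$;
\item $r=3$, and $w=1$ or $w\geqslant3$;
\item $r\geqslant4$ and $w\geqslant2$.
\end{enumerate}
\end{thm}
\begin{proof}
No other pair occurs, by Theorem \ref{thm:all genera} and Proposition \ref{prop:gaps}. By Corollary \ref{cor:criterion}, it remains to find examples in which $L$ has order $r$ and $\dim R_{\langle L\rangle}=1+rw$.

\smallskip
\noindent\textbf{When $r\geqslant3$}. For $(r,w)=(3,1)$, we apply Proposition \ref{prop:potential} to $W_0=x^3+y^3$, which has Milnor number $4$. In the other cases we apply it to
\begin{align*}
W_0=x^r+x^2y^2+y^{(w-1)r}.
\end{align*}
For $1/i+1/j\leqslant1/2$, the polynomial $x^i+x^2y^2+y^j$ is Newton non-degenerate, and the area below its Newton polygon is $i+j$. By Kouchnirenko's formula \cite{Kou}, its Milnor number is $2(i+j)-i-j+1=i+j+1$. Our exponents satisfy the inequality, so $W_0$ has Milnor number $1+rw$.

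\smallskip
\noindent\textbf{When $r\leqslant2$}. Put $m=1+rw$. Let $S$ consist of two orbits, with representatives $p$ and $p'$. Let $v_p,v_{p'}$ be a basis of $\CC^2$, and take $g_p=t$ and $g_{p'}=t^m$. The linear parts of the maps (\ref{eq:shear}) act trivially on $\CC v_p$ and on $\CC^2/\CC v_p$, and $\gamma$ is a scalar. So $N$ is an extension of the form (\ref{intro:ext}) with $L$ of order $r$, and $E'=E_{\langle L\rangle}$. We use the coordinates $\xi=\ell_p(a)$ and $\eta=\ell_{p'}(a)$.

If $r=1$, the last equation in (\ref{eq:system}) gives $\lambda_p=\lambda_{p'}=0$. The other equations become $\xi=\eta^m=0$, which define a scheme of length $m$.

If $r=2$, the last equation gives $\lambda_p=\lambda_{p+\tau}=:\lambda$ and $\lambda_{p'}=\lambda_{p'+\tau}=:\lambda'$. We have $b_{p,p+\tau}=b_{p',p'+\tau}=0$. With $b=b_{pp'}+b_{p,p'+\tau}$, the other equations become
\begin{align*}
\lambda=\xi+b\lambda'=-\xi+b\lambda',\qquad\lambda'=(\eta+b\lambda)^m=(-\eta+b\lambda)^m.
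\end{align*}
The first three equalities give $\xi=0$, $\lambda=b\lambda'$ and $\lambda'=\eta^m+O(\eta^{m+1})$. As $m$ is odd, the last one reads $2\eta^m+O(\eta^{m+1})=0$. The length is again $m$.
\end{proof}

\subsection{An example with unstable normal bundle}
A similar construction realizes the second case of Theorem \ref{thm:dichotomy}.

\begin{prop}\label{prop:unstable example}
For every $\delta\geqslant1$, there is an isolated smooth elliptic curve $E$ in a CY 3-fold, with normal bundle $M\oplus M^{-1}$ and $\deg M=\delta$, such that for all $d\geqslant 1$
\begin{align*}
\GW_{1,d}(E)=\frac{\sigma(d)}{d}\cdot2^{\delta d}.
\end{align*}
\end{prop}
\begin{proof}
Choose a reduced divisor $D\subset E$ of degree $\delta$ and a line bundle $M$ such that $M(-D)\in\Pic^0(E)$ has infinite order. Near each $p\in D$, choose a local parameter $z_p$ and dual fiber coordinates $x,y$ on $M$ and $M^{-1}$. Let $X$ be obtained from the total space of $M\oplus M^{-1}$ by regluing at each $p$ with
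\begin{align*}
x=x_p,\qquad y=y_p+z_p^{-1}x_p^2.
\end{align*}
As before, $X$ is a CY 3-fold, and the zero section has normal bundle $M\oplus M^{-1}$.

As in Lemma \ref{lem:equations}, a deformation of $u_A$ is a deformation of the zero section of $X\times_EE_A\to E_A$. It consists of a section $x$ of $f_A^{\ast}M$ and a section $y$ of $f_A^{\ast}(M^{-1}(D))$, such that $y-z_p^{-1}x^2$ is regular at the points over each $p\in D$. The line bundle $f_A^{\ast}(M(-D))$ is non-trivial of degree zero, so neither it nor its inverse has any cohomology. Therefore $y=0$, and the values $x_1,\ldots,x_{\delta|A|}$ of $x$ at the points of $f_A^{-1}(D)$ are coordinates on $H^0(f_A^{\ast}M)$. We obtain
\begin{align*}
R_A=\CC[[x_1,\ldots,x_{\delta|A|}]]/(x_1^2,\ldots,x_{\delta|A|}^2).
\end{align*}
So $E$ is isolated and $m_A=2^{\delta|A|}$. The formula follows from (\ref{eq:GW sum}).
\end{proof}

\end{document}
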